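\documentclass[prb,aps,onecolumn]{revtex4-2}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}

\begin{document}
\title{Magic angles without delocalization in an incommensurate multiorbital optical lattice}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
This work treats the quadratic band touching of a three-orbital optical lattice to all orders in a weak quasiperiodic potential. Earlier perturbative and numerical studies of this model found magic angles at which an effective mass diverges, identified each with an Anderson transition in momentum space, and fitted a dynamical exponent $z\simeq2.44$. For every Diophantine wave vector, we prove that the touching is stable between two smooth magic lines in the plane of interorbital hopping and potential strength, and we solve the transition on these lines. The density of states diverges with exponent $1/4$, so that $z=8/3$, and we obtain the scaling function on both sides. The two nodal eigenstates remain exponentially localized in momentum space up to and on the magic lines. A magic angle therefore need not be a delocalization point. Beyond the lines Fermi pockets open, and any spreading of the nodal states takes longer than every inverse power of the distance to the transition.
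\end{abstract}

\maketitle

\section{Introduction}

Moir\'e engineering has made the kinetic energy of two-dimensional electrons a tunable quantity. At a magic twist angle the Dirac velocity of bilayer graphene vanishes and interactions take over~\cite{BM,Cao}. Similar physics is available to ultracold atoms, with a quasiperiodic potential in place of the twist~\cite{Fu,Badri}. These systems retain a feature that continuum models discard: the modulation is incommensurate with the lattice, so high-order scattering returns arbitrarily close to the node. Numerical studies of Dirac and Weyl semimetals found that the nodal eigenstates delocalize in momentum space where the velocity vanishes~\cite{Pixley,Fu}.

Lee and Pixley~\cite{LP} carried this picture over to the quadratic band touching (QBT) of the optical lattice of Ref.~\cite{Sun}, as an emulator of twisted double bilayer graphene. Using finite-order perturbation theory and finite-size numerics, they found a stable QBT interrupted by magic angles, where one or more effective masses diverge. At a magic angle with flattening along the principal axes they fitted $z\simeq2.44$. They concluded that each magic angle is a delocalization transition in the incommensurate limit, and they regarded their isotropic choice of hoppings as inessential. Stability of a QBT has since been observed numerically for a one-dimensional modulation~\cite{Liquito}.

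Rigorous results have stopped short of these transitions. Weyl nodes~\cite{Mastropietro} and the Dirac cones of incommensurate twisted bilayer graphene~\cite{JM} are stable at weak coupling, where the velocities remain nonzero. Magic angles have been proved to exist in periodic continuum models~\cite{WL,BEWZ}, where delocalization in momentum is excluded from the start. We know of no proof that reaches a magic angle on an incommensurate lattice. The difficulty is that the diverging mass weakens the very energy denominators that control the expansion.

In this work we reach such a magic angle in the model of Ref.~\cite{LP}. We let the $p$--$d$ hopping vary and determine the weak-potential phase diagram. The QBT phase contains the isotropic point and ends on two magic lines. On them the mass and the density of states (DOS) diverge, with $z=8/3$, while the nodal states stay localized in momentum. This proves the stability found in Ref.~\cite{LP}, gives exact exponents for partial flattening, and shows that band flattening and delocalization do not always coincide. Our magic angles lie at weak potential and anisotropic hopping. The stronger-potential transitions simulated in Ref.~\cite{LP} are outside the range of the proof.

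Section~\ref{sec:model} introduces the model and the method. In Sec.~\ref{sec:spectrum} we derive the renormalized dispersion, the magic lines and the DOS, and in Sec.~\ref{sec:states} we turn to the eigenstates. Sections~\ref{sec:discussion} and~\ref{sec:conclusion} give a discussion and conclusions. The appendices contain the remaining proofs.

\section{Model and Approach}
\label{sec:model}

We consider the orbitals $(d_{x^2-y^2},p_x,p_y)$ on the square lattice. As in Ref.~\cite{LP} we set $t_{dd}=t_{pp}=3t'_{pp}=\delta=1$, but we keep $\lambda=t_{pd}^2\in[1/2,2]$ free. The isotropic point of that work is $\lambda=19/18$. We measure the momentum $q$ from $M=(\pi,\pi)$ and the energy from the bare node. After a constant rephasing of the $d$ orbital, the Bloch Hamiltonian is real:
\begin{equation}
h(q)=\begin{pmatrix}
\frac{19}{3}-u-v&2\sqrt\lambda\sin q_x&2\sqrt\lambda\sin q_y\\
2\sqrt\lambda\sin q_x&u-v/3&0\\
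2\sqrt\lambda\sin q_y&0&v-u/3
\end{pmatrix},
\qquad
\begin{aligned}u&=2-2\cos q_x,\\ v&=2-2\cos q_y.\end{aligned}
\end{equation}
Expanding the determinant gives
\begin{equation}
-\det h=\frac{(u-v)^2}{9}\big[19-12\lambda+3(\lambda-1)(u+v)\big]
+\frac{uv}{27}\big[20+6(3\lambda-2)(8-u-v)\big].
\label{eq:det}
\end{equation}
Both brackets are affine in $\lambda$, and both are at least $(u+v)/6$ at $\lambda=19/36$ and at $\lambda=19/12$. On the whole closed interval $19/36\le\lambda\le19/12$, the zero-energy Fermi surface is therefore the single point $q=0$.

The twist is emulated by the potential $W[\cos(Qx+\phi_x)+\cos(Qy+\phi_y)]$, which acts equally on the three orbitals. On wave functions of the form
\begin{equation}
\Psi({\bf r})=\sum_{n\in\mathbb Z^2}\psi_n\,e^{i(M+q+Qn)\cdot{\bf r}+in\cdot\phi}
\label{eq:bloch}
\end{equation}
the Hamiltonian becomes a hopping problem in momentum space~\cite{AA},
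\begin{equation}
[H(q)\psi]_n=h(q+Qn)\psi_n+\frac W2\sum_{|e|=1}\psi_{n+e},
\end{equation}
where $|n|=|n_x|+|n_y|$. We assume that $Q$ is Diophantine: for some $\gamma>0$ and $\tau\ge1$,
\begin{equation}
\operatorname{dist}(mQ,2\pi\mathbb Z)\ge\gamma|m|^{-\tau}\quad\text{for all integers }m\ne0.
\label{eq:dioph}
\end{equation}
Almost every $Q$ qualifies. Both golden-mean wave vectors of Ref.~\cite{LP} do so with $\tau=1$.

We study two observables. The integrated DOS $N(E)$ is the number of states per site with energy at most $E$, so that $N=1$ is one-third filling. The inverse participation ratio of a normalized state in momentum space is $\mathcal I_k=\sum_n|\psi_n|^4$.

Our method is a Kolmogorov--Arnold--Moser iteration~\cite{DS,Eliasson}, in a form related to the gauge transform used for almost-periodic operators~\cite{PS,Lagace}. Instead of diagonalizing $H$ by a unitary, we diagonalize $H-E$ at one energy by a congruence $T^\dagger(H-E)T$ with $T$ invertible. A congruence preserves the kernel dimension and the number of negative eigenvalues, which is what we need. Its small denominators vanish only when $Qn$ connects two points of the Fermi surface at energy $E$. A point Fermi surface is therefore harmless even if a mass is infinite. Throughout, $C$ denotes a constant independent of $q,E,\lambda$ and $W$.

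\section{Renormalized Excitation Spectrum}
\label{sec:spectrum}

\subsection{Renormalized dispersion}

The iteration will produce a dressed version $K(q,E)$ of $h(q)-E$, for $|E|\le1$. We first describe all matrices of this kind. Call $K$ \emph{admissible} if it is real, symmetric, periodic in $q$, within a small absolute constant $\eta$ of $h-E$ in the $C^{10}$ norm, and has the square symmetry of $h$. The last condition means $K(gq)=U_gK(q)U_g^T$, where $U_g$ acts on $(p_x,p_y)$ as the point-group operation $g$ acts on $q$. In particular, $\partial_EK\le-1/2$.

Symmetry forces $K(0,E)=\operatorname{diag}(k_d,k,k)$, and $k(E)$ has a single simple zero $E_*$. This is the nodal energy. Write $\omega=E-E_*$ and $q=r(\cos\theta,\sin\theta)$. By the mirror symmetries, the $d$--$p$ entries of $K$ are $O(r)$ and the $p$ block is $O(r^2+|\omega|)$. Hence $\det K=O(r^4+\omega^2)$, and $\det K$ is invariant under the point group. Let $\mathcal P$ be $-\det K$ divided by the positive constant $k_d(\partial_Ek)^2|_{E_*}$. Its Taylor expansion must be
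\begin{gather}
\mathcal P=-\omega^2+\zeta\omega r^2+\alpha(\theta)r^4+\beta(\theta)r^6
+O(r^8+|\omega|r^4+\omega^2r^2+|\omega|^3),\label{eq:P}\\
\alpha(\theta)=\alpha_p\cos^22\theta+\alpha_d\sin^22\theta,\qquad
\beta(\theta)=\beta_p\cos^22\theta+\beta_d\sin^22\theta.\nonumber
\end{gather}
The labels $p$ and $d$ here refer to the principal and diagonal directions. For $K=h-E$,
\begin{equation}
\alpha_p=\frac{19-12\lambda}{57},\qquad
\alpha_d=\frac{36\lambda-19}{171},\qquad
\zeta=\frac23-\frac{12\lambda}{19}.
\label{eq:bare}
\end{equation}
At the two ends of the interval, Eq.~\eqref{eq:det} gives
\begin{equation}
\begin{array}{lllll}
\lambda=19/12:&\alpha_p=0,&\alpha_d=2/9,&\zeta=-1/3,&\beta_p=7/228,\\
\lambda=19/36:&\alpha_d=0,&\alpha_p=2/9,&\zeta=1/3,&\beta_d=5/456.
\end{array}
\label{eq:ends}
\end{equation}
The size of the Fermi surface is controlled by
\begin{equation}
s=|\omega|^{1/4}+\max(0,-\alpha_p,-\alpha_d)^{1/2}.
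\end{equation}

\begin{lemma}\label{lem}
There are absolute constants $\eta,b,B,s_0>0$ such that, for admissible $K$ and $s\le s_0$, we have $-\det K\ge br^6$ at every point of the Brillouin zone with $r\ge Bs$.
\end{lemma}

\emph{Proof.} For small $s_0$ and $\eta$, Eq.~\eqref{eq:bare} confines $\lambda$ to a small neighborhood of $[19/36,19/12]$. For each $i=p,d$, either $\alpha_i$ exceeds a positive constant or, by Eq.~\eqref{eq:ends}, $\beta_i\ge1/200$. Thus $\alpha_i+\beta_ir^2\ge r^2/200-s^2$ for $r$ below a small fixed radius $R$. Equation~\eqref{eq:P} gives
\[
\mathcal P\ge r^6/200-s^2r^4-C(r^8+s^4r^2+s^8)\ge r^6/400
\]
for $Bs\le r\le R$, if $B$ is large and $R$ is small. For $r\ge R$ the claim follows from Eq.~\eqref{eq:det} by continuity, after decreasing $s_0$ and $\eta$. $\square$

The following normal form is proved in Appendix~\ref{app:kam}. In its statement, $\|A\|_*=\sum_ne^{|n|}\sup_m\|A_{m,m+n}\|$.

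\begin{theorem}\label{thm:normal}
Fix $0<\nu<1/\tau$. There is $W_0(\gamma,\tau)>0$ such that, for $|W|\le W_0$, the following holds. There is an admissible $K$ that is $C^{10}$ in $(q,E,\lambda,W)$, even in $W$, and equal to $h-E$ at $W=0$. Whenever $s\le s_0$, there is an operator $T$ with $\|T-1\|_*\le C|W|\le1/2$ such that
\begin{equation}
T^\dagger[H(q)-E]\,T=\bigoplus_nK(q+Qn,E)+Z,\qquad
\|Z\|\le\Delta(s)\equiv Ce^{-s^{-\nu}}.
\label{eq:normal}
\end{equation}
If $s=0$, then $Z=0$.
\end{theorem}

From now on $K$ is this matrix. For $r\le R$, eliminating the $d$ orbital shows that $K(q,E_*)$ has one large positive eigenvalue and two of size $O(r^2)$. The latter decrease strictly with $E$ and cross zero at $\omega=\omega_\pm(q)=O(r^2)$, with $\omega_-\le\omega_+$. These are the renormalized bands.

Because $\frac12\partial_\omega^2\mathcal P=-1+O(r^2+|\omega|)$, we can factor $\mathcal P=-(\omega-\omega_+)(\omega-\omega_-)[1+O(r^2)]$ for $\omega=O(r^2)$. Comparison with Eq.~\eqref{eq:P} at $\omega=0$ and $\omega=r^2$ gives
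\begin{equation}
-\omega_+\omega_-=\big[\alpha(\theta)r^4+\beta(\theta)r^6+O(r^8)\big][1+O(r^2)],\qquad
\omega_++\omega_-=\zeta r^2+O(r^4).
\label{eq:roots}
\end{equation}
By Eq.~\eqref{eq:bare}, $\zeta^2+4\alpha(\theta)$ is bounded away from zero on and near the interval of interest. Hence
\begin{equation}
\omega_\pm=e_\pm(\theta)r^2+O(r^4),\qquad
e_\pm=\tfrac12\Big[\zeta\pm\sqrt{\zeta^2+4\alpha(\theta)}\Big].
\label{eq:disp}
\end{equation}
The four masses of Ref.~\cite{LP} are given by $1/(2m_p^\pm)=\pm e_\pm(0)$ and $1/(2m_d^\pm)=\pm e_\pm(\pi/4)$.

\subsection{Magic lines}

\begin{theorem}\label{thm:lines}
For small $W$, the coefficients $\alpha_d$ and $\alpha_p$ vanish on two $C^6$ curves,
\begin{equation}
\lambda_d(W)=\frac{19}{36}+O(W^2),\qquad
\lambda_p(W)=\frac{19}{12}\big[1-\kappa W^2+O(W^4)\big],
\label{eq:lines}
\end{equation}
where
\begin{equation}
\kappa=\frac{1444-407u_Q+27u_Q^2}{14u_Q^3}>0,\qquad u_Q=2-2\cos Q.
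\label{eq:kappa}
\end{equation}
Between the curves all four masses are finite and positive. The mass $m_p^+$ diverges on $\lambda_p$, and $m_d^-$ diverges on $\lambda_d$.
\end{theorem}

\emph{Proof.} The coefficients $\alpha_{p,d}$ are $C^6$ in $(\lambda,W)$ and even in $W$. At $W=0$ they have simple zeros in $\lambda$, so the implicit function theorem gives the curves. The statements about the masses follow from Eqs.~\eqref{eq:ends} and~\eqref{eq:disp}. Appendix~\ref{app:second} computes $\kappa$. Its numerator decreases on $0\le u_Q\le4$ and equals $248$ at $u_Q=4$, so $\kappa>0$. $\square$

The sign of $\kappa$ means that the potential itself drives the flattening, for every Diophantine $Q$. Fix $\lambda$ with $a=1-12\lambda/19$ small and positive. Increasing $W$ then brings the system to a magic angle at
\begin{equation}
W_c=\sqrt{a/\kappa}\,[1+O(a)],
\end{equation}
where $\alpha_p$ has a simple zero and $m_p^+\propto(W_c-W)^{-1}$.

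\subsection{Density of states}

\begin{theorem}\label{thm:dos}
Let $W$ be small.

(a) For fixed $\lambda_d<\lambda<\lambda_p$ and $\pm\omega\ge0$,
\begin{equation}
N(E_*+\omega)=1+\rho_\pm\omega+O(\omega^2),\qquad
\rho_\pm=\frac1{8\pi^2}\int_0^{2\pi}\frac{d\theta}{|e_\pm(\theta)|}.
\end{equation}

(b) On and near the line $\lambda_p$, on either side of it, put $\xi=|\omega|^{1/4}+|\alpha_p|^{1/2}$. Uniformly as $\xi\to0$,
\begin{equation}
N(E_*+\omega)=1+\frac1{2\pi^2\sqrt{\alpha_d}}\int_{-\infty}^{\infty}
\big(|\zeta|\omega-\alpha_px^2-\beta_px^4\big)_+^{1/2}\,dx+O(\xi^4),
\label{eq:scaling}
\end{equation}
where $f_+=\max(f,0)$. Near $\lambda_d$ the same formula holds with $p\leftrightarrow d$, $\omega\to-\omega$ in the integrand, and a minus sign before the integral.
\end{theorem}

\emph{Proof.} Let $N_K(E)$ be the number of negative eigenvalues of $K(q,E)$, averaged over the Brillouin zone. Appendix~\ref{app:count} deduces from Eq.~\eqref{eq:normal} that
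\begin{equation}
N_K(E-\Delta(s))\le N(E)\le N_K(E+\Delta(s)),
\label{eq:count}
\end{equation}
with a larger constant in $\Delta$. For $r\ge R$ the matrix $K$ has exactly one negative eigenvalue, because its determinant is negative and its $p$ block has positive trace. Therefore
\begin{equation}
(2\pi)^2[N_K(E_*+\omega)-1]=\operatorname{area}\{\omega_+(q)<\omega\}-\operatorname{area}\{\omega_-(q)\ge\omega\}.
\end{equation}
Part (a) follows from Eq.~\eqref{eq:disp} and Lemma~\ref{lem}, since $\Delta(s)$ is smaller than every power of $|\omega|$.

For part (b), note that $\zeta\approx-1/3$ and $|e_-|\ge|\zeta|/2$. The second area is thus $O(|\omega|)$. Equation~\eqref{eq:roots} gives
\begin{equation}
\omega_+=\frac{\alpha(\theta)r^2+\beta(\theta)r^4+O(r^6)}{|e_-(\theta)|}\,[1+O(r^2)],\qquad
|e_-|=|\zeta|+O(|\alpha_p|+\sin^22\theta).
\end{equation}
Write $q=(x,y)$. The sectors $|y|\le|x|$ and $|x|\le|y|$ contribute equally, so consider the first. Since $\alpha_d$ and $\beta_p$ are positive, $\omega_+<\omega$ forces $|x|\le C\xi$ and $|y|\le C\xi^2$. In this rectangle, $r^2\sin^22\theta=4y^2[1+O(y^2/x^2)]$, and hence
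\begin{equation}
|\zeta|\,\omega_+=\alpha_px^2+\beta_px^4+4\alpha_dy^2\big[1+O(\xi^4/x^2)\big]+O(\xi^6).
\label{eq:flat}
\end{equation}
Discard a strip $|x|\le C'\xi^2$, with $C'$ large. Its area within the rectangle is $O(\xi^4)$. At each remaining $x$, the allowed values of $y$ have total length
\[
\alpha_d^{-1/2}\big(|\zeta|\omega-\alpha_px^2-\beta_px^4\big)_+^{1/2}+O(\xi^3+\xi^6/x^2),
\]
where we used $|f_+^{1/2}-g_+^{1/2}|\le|f-g|^{1/2}$. The error integrates to $O(\xi^4)$, which proves Eq.~\eqref{eq:scaling} for $N_K$. A shift of $\omega$ by $\Delta(s)=O(\xi^6)$ stays within the same error. The line $\lambda_d$ follows by rotating $q$ through $\pi/4$ and reversing $\omega$. $\square$

Three consequences describe the transition at $\lambda_p$. First, $1/e_+-1/|e_-|=-\zeta/\alpha(\theta)$, so within the QBT phase
\begin{equation}
\rho_+-\rho_-=\frac{-\zeta}{4\pi\sqrt{\alpha_p\alpha_d}}.
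\end{equation}
Thus $\rho_+\propto(W_c-W)^{-1/2}$, while $\rho_-$ stays finite.

Second, on the magic line and for $\omega>0$,
\begin{equation}
N(E_*+\omega)-1=\frac{\Gamma(1/4)^2\,|\zeta|^{3/4}}{6\pi^2\sqrt{2\pi}\,\alpha_d^{1/2}\beta_p^{1/4}}\;\omega^{3/4}+O(\omega).
\label{eq:critical}
\end{equation}
For $\omega<0$ the difference is $O(|\omega|)$. Integration by parts shows that the DOS at $E_*$, broadened by a Gaussian of width $\delta E$, is a positive constant times $\delta E^{-1/4}$, plus $O(1)$. In the convention $\rho\sim|\omega|^{2/z-1}$ of Ref.~\cite{LP},
\begin{equation}
z=8/3.
\end{equation}
The exponent $1/4$ is familiar from high-order Van Hove singularities of periodic bands that are quartic in one direction~\cite{Yuan,Classen}. The new point is that incommensurate scattering leaves it unchanged.

Third, for $\alpha_p<0$,
\begin{equation}
N(E_*)=1+\frac{|\alpha_p|^{3/2}}{3\pi^2\beta_p\sqrt{\alpha_d}}+O(\alpha_p^2).
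\end{equation}
By Eq.~\eqref{eq:flat}, the excess states fill four narrow pockets attached to the node. The filling at $E_*$ is exactly one third up to the magic angle and then grows as $(W-W_c)^{3/2}$. The phase just beyond this magic angle is therefore a metal with pockets, and the node is no longer isolated.

\section{Eigenstates at the Transition}
\label{sec:states}

We now ask whether these singularities are accompanied by delocalization.

\begin{theorem}\label{thm:states}
Let $W$ be small.

(a) For $\lambda_d(W)\le\lambda\le\lambda_p(W)$, endpoints included, $E_*$ is an eigenvalue of $H(0)$ of multiplicity exactly two. There is a basis $\psi^x,\psi^y$ of the eigenspace with
\begin{equation}
\sum_ne^{|n|}\,\big|\psi^i_n-\delta_{n,0}\,\hat p_i\big|\le C|W|,
\label{eq:loc}
\end{equation}
where $\hat p_i$ is the unit vector of the orbital $p_i$. Every normalized state in the eigenspace has $\mathcal I_k\ge1-CW^2$.

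(b) Just beyond either line, with $\alpha<0$ the coefficient that has changed sign, there are two states obeying Eq.~\eqref{eq:loc} for which
\begin{equation}
\big\|e^{-iH(0)t}\psi^i-e^{-iE_*t}\psi^i\big\|\le C|t|\exp\big(-|\alpha|^{-\nu/2}\big).
\label{eq:time}
\end{equation}
\end{theorem}

\emph{Proof.} Set $E=E_*$, $q=0$ and $\psi^i=T(\delta_{n,0}\hat p_i)$. The bound on $T-1$ gives Eq.~\eqref{eq:loc}.

In case (a) we have $s=0$ and $Z=0$. Since $Q/2\pi$ is irrational, Lemma~\ref{lem} shows that $K(Qn,E_*)$ is invertible for every $n\ne0$. The kernel of $K(0,E_*)$ is spanned by $\hat p_x$ and $\hat p_y$. Because $T$ is invertible, $\psi^x$ and $\psi^y$ span the whole kernel of $H(0)-E_*$. Their normalized combinations have weight at least $1-CW^2$ at $n=0$, which bounds $\mathcal I_k$.

In case (b) we have $s=|\alpha|^{1/2}$ and $[H(0)-E_*]\psi^i=(T^\dagger)^{-1}Z(\delta_{n,0}\hat p_i)$. This vector has norm at most $2\Delta(s)$, and integration in time gives Eq.~\eqref{eq:time}. $\square$

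Through Eq.~\eqref{eq:bloch}, part (a) gives exact extended solutions in real space for every offset $\phi$. Their Bragg weights obey the same exponential bound at the magic angle as deep inside the QBT phase. Part (b) excludes any power-law rate of delocalization at $W_c$. For the golden-mean wave vectors, the nodal states persist for times of order $\exp(|\alpha|^{-\nu/2})$ with any $\nu<1$.

The argument for (b) also applies at small $q\ne0$, with $E=E_*+\omega_\pm(q)$ and a null vector of $K(q,E)$. The bands $\omega_\pm$ thus describe momentum-localized states whose energy uncertainty is at most $C\Delta(s)$. This justifies the effective masses.

The same conclusion holds for the finite-size test used in Ref.~\cite{LP}. Take $L=F_m$ and $Q_L=2\pi F_{m-2}/F_m$, with $F_m$ the Fibonacci numbers, and boundary conditions that allow the momentum $M$. Let $\lambda$ lie between or on the magic lines of this approximant. Equation~\eqref{eq:dioph} holds for nonzero integers of modulus below $L$, with $\tau=1$ and $\gamma$ independent of $L$. The iteration of Appendix~\ref{app:kam} is then valid at all scales below $L$. It gives Eq.~\eqref{eq:normal} on the $L\times L$ momentum grid with $\|Z\|\le Ce^{-\sqrt L}$.

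By Lemma~\ref{lem}, the blocks $K(Q_Ln,E_*)$ at nonzero grid points have inverses bounded by $CL^6$. The min-max principle then shows that, for large $L$, exactly two levels lie within $Ce^{-\sqrt L}$ of $E_*$, and all others are at least $L^{-6}/C$ away. The two eigenvectors are within $CL^6e^{-\sqrt L}$ of the span of $\psi^x$ and $\psi^y$. Hence $\mathcal I_k\ge1-CW^2-o(1)$ as $L\to\infty$, even on the magic line.

\section{Discussion}
\label{sec:discussion}

The two ingredients of a magic-angle transition can be measured separately in a cold-atom experiment. At $W_c$, with the chemical potential at $E_*$, Eq.~\eqref{eq:critical} makes the compressibility diverge as the inverse fourth root of the temperature. At the same point the nodal states keep sharp time-of-flight peaks. A divergent DOS alone is thus not evidence of delocalization. Moreover, its $O(1)$ background is only a factor $\delta E^{1/4}$ smaller than the singular term, so fitted exponents can approach $z=8/3$ slowly.

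Our results have three limitations. First, $W_0$ is positive but we have not estimated it. At the isotropic point we prove stability for weak potentials. The magic angles we control require $t_{pd}$ about $22\%$ above or $29\%$ below its isotropic value. We therefore disprove the general identification of magic angles with delocalization points in this model, without contradicting the particular data of Ref.~\cite{LP} at larger $W$. Second, we do not treat the transition of that work at which all four masses diverge. Third, beyond the magic lines, high harmonics of $Q$ connect points of the Fermi pockets. Equations~\eqref{eq:scaling} and~\eqref{eq:time} limit the effect of these resonances, but they do not decide whether the exact eigenstates there are localized.

\section{Conclusion}
\label{sec:conclusion}

We have proved that a quadratic band touching survives a weak Diophantine potential all the way to a magic angle, and we have solved the transition there. The mass diverges as $(W_c-W)^{-1}$, the DOS on the flattening side as $(W_c-W)^{-1/2}$, and the critical DOS has $z=8/3$. The transition is a Lifshitz transition, at which the nodal eigenstates remain exponentially localized in momentum space. It remains to be determined whether the magic line keeps this character when it is followed to stronger potentials, or turns into a delocalization transition along the way.

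\appendix

\section{Construction of the normal form}
\label{app:kam}

\emph{Symbols.} Write $W=W_0w$ with $|w|\le1$. A symbol $A=(A_n)_{n\in\mathbb Z^2}$ is a family of real $3\times3$ matrix functions of $(q,E,\lambda,w)$. It represents the operator with entries $A_{m,m+n}=A_n(q+Qm)$. Products and adjoints are
\begin{equation}
(AA')_n(q)=\sum_mA_m(q)A'_{n-m}(q+Qm),\qquad (A^\dagger)_n(q)=A_{-n}(q+Qn)^T.
\end{equation}
We use the norms
\begin{equation}
\|A\|_\sigma=\sum_ne^{\sigma|n|}\sum_{|\mathbf k|\le10}\frac{\sup\|\partial^{\mathbf k}A_n\|}{\mathbf k!},
\end{equation}
where the derivatives act on all the variables. These norms are submultiplicative and invariant under the adjoint, and they dominate the operator norm. Initially $H-E=D_0+V_0$, where $D_0=h-E$ is diagonal in momentum and $\epsilon_0\equiv\|V_0\|_2=CW_0$.

Fix the scales
\begin{equation}
\ell_j=(3/2)^j,\qquad r_j=\tfrac12\gamma\ell_j^{-\tau},\qquad \mu_j=\tfrac12br_j^6,\qquad\sigma_j=1+\frac1{j+1},
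\end{equation}
with $b$ from Lemma~\ref{lem}. Let $\chi$ be a smooth function equal to $0$ on $[0,1/2]$ and to $1$ on $[1,\infty)$.

\emph{One step.} Suppose that $D_j$ and $V_j$ are self-adjoint, that $D_j$ has only an $n=0$ component, and that $V_j$ has none. Drop the index $j$ and put
\[
P=\det D,\qquad S_n(q)=P(q)^2+P(q+Qn)^2.
\]
With $\operatorname{adj}$ denoting the adjugate matrix, define
\begin{equation}
X_n(q)=-\chi\!\left(\frac{S_n(q)}{\mu_j^2}\right)\frac{P(q)\operatorname{adj}D(q)}{S_n(q)}\,V_n(q)
\label{eq:X}
\end{equation}
for $0<|n|\le\ell_j$, and $X_n=0$ otherwise. The identities $S_{-n}(q+Qn)=S_n(q)$ and $V_{-n}(q+Qn)^T=V_n(q)$ give
\begin{equation}
(DX)_n=-\chi\,\frac{P(q)^2}{S_n}V_n,\qquad
(X^\dagger D)_n=-\chi\,\frac{P(q+Qn)^2}{S_n}V_n.
\label{eq:hom}
\end{equation}
Their sum is $-\chi V_n$. Let $V^>$ be the part of $V$ with $|n|>\ell_j$, and define
\begin{equation}
Y=V^>+X^\dagger V+VX+X^\dagger(D+V)X,\qquad D_{j+1}=D_j+Y_{n=0},\qquad V_{j+1}=Y-Y_{n=0}.
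\label{eq:step}
\end{equation}
These definitions make sense for all parameter values. Such an extension across resonances by a cutoff is a standard device~\cite{Poschel}.

Call step $j$ \emph{nonresonant} at $(E,\lambda,W)$ if $S_n(q)\ge\mu_j^2$ for all $q$ and all $0<|n|\le\ell_j$. In that case $\chi=1$, and Eq.~\eqref{eq:hom} yields the exact identity
\begin{equation}
(1+X_j)^\dagger(D_j+V_j)(1+X_j)=D_{j+1}+V_{j+1}.
\label{eq:exact}
\end{equation}

\emph{Convergence.} The first ten derivatives of $\chi(S/\mu^2)/S$ are bounded by $C\mu^{-22}$. As long as $\|D_j-D_0\|_0\le1$ and $\|V_j\|_{\sigma_j}\le1$, we therefore have
\begin{equation}
\|X_j\|_{\sigma_j}\le C\mu_j^{-22}\|V_j\|_{\sigma_j},\qquad
\|Y_j\|_{\sigma_{j+1}}\le e^{-g_j}\|V_j\|_{\sigma_j}+C\mu_j^{-44}\|V_j\|_{\sigma_j}^2,
\label{eq:est}
\end{equation}
where $g_j=(\sigma_j-\sigma_{j+1})\ell_j=\ell_j/[(j+1)(j+2)]$. Define
\[
\epsilon_j=2^j\epsilon_0\exp\Big(-\sum_{i<j}g_i\Big).
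\]
For $j\ge2$ we have $g_{j-1}+g_{j-2}\ge\frac{10}9g_j$, so $\epsilon_je^{g_j}\le2^j\epsilon_0e^{-g_j/9}$. This decays faster than any power of $\mu_j$. A single small choice of $W_0$ thus ensures $C\mu_j^{-44}\epsilon_j\le e^{-g_j}$ for all $j$, and $\sum_j\epsilon_j\le\min(\eta,1)$. By induction, Eq.~\eqref{eq:est} gives $\|V_j\|_{\sigma_j}\le\epsilon_j$ and $\|Y_j\|_{\sigma_{j+1}}\le\epsilon_{j+1}$. Consequently $D_j$ converges in $C^{10}$ to a limit $K$, with
\begin{equation}
\|K-D_j\|_0\le\sum_{i>j}\epsilon_i\le C\epsilon_j.
\label{eq:tail}
\end{equation}

Each step commutes with the point-group action $A_n(q)\mapsto U_g^TA_{gn}(gq)U_g$, so $K$ is admissible. Each step also commutes with $A_n\mapsto(-1)^{|n|}A_n$ combined with $W\to-W$, so $K$ is even in $W$. At $W=0$ nothing changes, and $K=h-E$. (The role of symmetry in protecting a node order by order was noted in Ref.~\cite{Fu}.)

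The products $T_J=(1+X_0)\cdots(1+X_{J-1})$ converge in $\|\cdot\|_1$ and obey $\|T_J-1\|_1\le CW_0$. This norm includes the $w$ derivative, and $T_J=1$ at $w=0$. Hence $\|T_J-1\|_*\le C|W|$.

\emph{Nonresonance.} So far no arithmetic property of $Q$ has been used. Now let $s\le s_0$ and $r_j\ge Bs$. Lemma~\ref{lem} and Eq.~\eqref{eq:tail} show that, for $|q|\ge r_j$,
\[
|\det D_j(q)|\ge br_j^6-C\epsilon_j\ge\mu_j,
\]
provided $W_0$ is small. For $0<|n|\le\ell_j$, Eq.~\eqref{eq:dioph} separates $q$ and $q+Qn$ by at least $2r_j$ on the torus. At least one of them is then at distance $r_j$ or more from the origin, so step $j$ is nonresonant.

If $s=0$, every step is nonresonant, and the limit of Eq.~\eqref{eq:exact} is Eq.~\eqref{eq:normal} with $Z=0$. If $s>0$, stop at the first $J$ with $r_J<Bs$, and take $T=T_J$ and $Z=D_J-K+V_J$. Then $\ell_J>(\gamma/2Bs)^{1/\tau}$ and
\[
\|Z\|\le C\epsilon_J\le C\exp\!\left[-\frac{\ell_J}{C\ln^2(1+\ell_J)}\right]\le Ce^{-s^{-\nu}}.
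\]
This proves Theorem~\ref{thm:normal}.

For the approximants of Sec.~\ref{sec:states}, stop instead at the first $J$ with $\ell_J\ge L$. Symbols act on the periodic momentum grid after $A_n$ is multiplied by $e^{in\cdot\phi}$, which preserves products, adjoints and the bounds above.

\section{Counting states}
\label{app:count}

For an operator $A$ in momentum space, let $A_L$ be its restriction to an $L\times L$ box of sites $n$. The eigenvalue distribution of $H(q)_L$, divided by $L^2$, converges to $dN$. Indeed, by equidistribution of $Qn$, its $m$th moment tends to the Brillouin-zone average of $\operatorname{tr}(H^m)_{n=0}$. This average is also the trace per site of $H^m$ in real space.

Since $\|T-1\|\le1/2$, the matrix $T_L$ is invertible. By Sylvester's law of inertia, $T_L^\dagger(H-E)_LT_L$ has as many negative eigenvalues as $(H-E)_L$. All matrix elements decay exponentially away from the diagonal, so the boundary term
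\[
T_L^\dagger(H-E)_LT_L-[T^\dagger(H-E)T]_L
\]
has squared Hilbert--Schmidt norm $O(L)$. For any $\varepsilon>0$, it is therefore the sum of a matrix of norm at most $\varepsilon$ and a matrix of rank $O(L/\varepsilon^2)$.

By Eq.~\eqref{eq:normal} and the min-max principle, the number of levels of $H(q)_L$ below $E$ lies between the numbers of negative eigenvalues of $K_L+\Delta+\varepsilon$ and $K_L-\Delta-\varepsilon$, up to $O(L/\varepsilon^2)$. Since $\partial_EK\le-1/2$, these shifts are bounded by shifts of $E$ by $\mp2(\Delta+\varepsilon)$. We divide by $L^2$ and use equidistribution again, letting $L\to\infty$ and then $\varepsilon\to0$. This gives Eq.~\eqref{eq:count} at continuity points of $N$, after enlarging the constant in $\Delta$. Monotonicity extends it to the remaining energies.

\section{Second-order shift of the magic line}
\label{app:second}

Near $(q,E)=(0,0)$ the cutoff equals one in step $j=0$, because $|\det h(Qe)|\ge b(2r_0)^6>\mu_0$ for $|e|=1$. Equations~\eqref{eq:X} and~\eqref{eq:step} then give
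\begin{equation}
K=h(q)-E-\frac{W^2}4\sum_{|e|=1}\left(1-\frac{P(q)^4}{S_e(q)^2}\right)[h(q+Qe)-E]^{-1}+O(W^4).
\end{equation}
Later steps contribute only at order $W^4$, since $V_j$ and $X_j$ are $O(W^2)$ for $j\ge1$. The term $P^4=O((r^2+|E|)^8)$ does not affect the masses. What remains is the usual second-order self-energy~\cite{LP}.

On the axis $q=(x,0)$ the $(d,p_x)$ block decouples by mirror symmetry, and its low-energy level is simple. At $W=0$ this level is $(1-12\lambda/19)x^2+O(x^4)$. At $\lambda=19/12$ its eigenvector is
\[
\varphi=\frac{(-\sqrt{3/19}\,x,\,1,\,0)}{\sqrt{1+3x^2/19}}+O(x^3).
\]
Its shift is $-(W^2/4)\sum_e\varphi^Th(q+Qe)^{-1}\varphi$, up to terms of order $W^2x^4$ and $W^4$. We need the coefficient of $x^2$.

For $e=\pm\hat x$, put $p=x\pm Q$ and $u_p=2-2\cos p$. The $(d,p_x)$ block has determinant $7u_p^2/12$, so
\begin{equation}
\varphi^Th^{-1}\varphi=\frac{12}{7}\,\frac{19/3-u_p+2x\sin p+3x^2u_p/19}{u_p^2\,(1+3x^2/19)}+O(x^3).
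\end{equation}
Using $u_p'=2\sin p$, $(u_p')^2=u_p(4-u_p)$ and $u_p''=2-u_p$, the coefficient of $x^2$ for either sign is
\begin{equation}
\frac17\left(\frac{760}{u_Q^3}-\frac{272}{u_Q^2}+\frac{414}{19u_Q}\right).
\label{eq:cx}
\end{equation}

For $e=\pm\hat y$, eliminating $p_y$ leaves the block
\[
\begin{pmatrix}7u_Q/12+O(x^2)&\sqrt{19/3}\,\sin x\\ \sqrt{19/3}\,\sin x&-u_Q/3+x^2+O(x^4)\end{pmatrix}.
\]
To the required order its inverse has entries
\[
G_{dd}=\frac{12}{7u_Q},\qquad G_{dx}=\frac{36\sqrt{19/3}}{7u_Q^2}\,x,\qquad
G_{xx}=-\frac3{u_Q}+\left(\frac{684}{7u_Q^3}-\frac9{u_Q^2}\right)x^2.
\]
The coefficient of $x^2$ in $\varphi^TG\varphi$ is then
\begin{equation}
\frac17\left(\frac{684}{u_Q^3}-\frac{135}{u_Q^2}+\frac{99}{19u_Q}\right).
\label{eq:cy}
\end{equation}

Adding Eqs.~\eqref{eq:cx} and~\eqref{eq:cy}, doubling for the two signs, and multiplying by $-W^2/4$, we find
\begin{equation}
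\frac1{2m_p^+}=1-\frac{12\lambda}{19}-\kappa W^2+O\big(W^4+W^2|\lambda-19/12|\big),
\end{equation}
with $\kappa$ as in Eq.~\eqref{eq:kappa}. The zero of this expression is the curve $\lambda_p(W)$ in Eq.~\eqref{eq:lines}.

\end{document}
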